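\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Inf}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Local independence beyond the Ramsey barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Hajnal, and independently Linial and Rabinovich, asked for the least independence number $f(n,m,r)$ of an $n$-vertex graph which has $r$ independent vertices among any $m$. Let $k=\lceil m/(r-1)\rceil$ be large. Ramsey's theorem and random graphs place $f(n,m,r)$ between roughly $n^{1/k}$ and $n^{2/k}$, and all later improvements have affected only lower order terms of these exponents. For $r=2$, Brada\v{c} recently proved that the lower bound is the truth.

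We show that in general neither bound is. There is an absolute constant $c>0$ such that $f(n,m,r)\ge n^{(1+c)/k}$ whenever $r$ is large compared to $k$. This passes, by a constant factor in the exponent, the Ramsey barrier pointed out by Buci\'c and Sudakov. In the other direction we prove that $f(n,m,r)\le n^{1.92/k}$ for every $r$.
\end{abstract}

\section{Introduction}

Suppose that every $m$ vertices of a graph $G$ contain an independent set of size $r$, a property which we denote by $\alpha_m(G)\ge r$. How small can $\alpha(G)$ be? This question was raised in the early 1990s by Erd\H{o}s and Hajnal \cite{E} and by Linial and Rabinovich \cite{LR}. We write $f(n,m,r)$ for the minimum of $\alpha(G)$ over all $n$-vertex graphs with $\alpha_m(G)\ge r$. The parameters $m$ and $r$ are fixed and $n$ is large. The main role is played by
$$k=\left\lceil \frac{m}{r-1}\right\rceil .$$

A graph with $\alpha_m(G)\ge r$ cannot contain $r-1$ disjoint copies of $K_k$. The Erd\H{o}s--Szekeres bound \cite{ES} on Ramsey numbers therefore gives $f(n,m,r)=\Omega(n^{1/(k-1)})$, as observed in \cite{LR} and by Alon and Sudakov \cite{AS}. Buci\'c and Sudakov \cite{BS} forbade further graphs, and replaced $k-1$ by $k-3/2$ for about half of the choices of $m$ and $r$. They remarked that getting below $k-2$ seems to need a polynomial improvement of the Erd\H{o}s--Szekeres bound, and called this the Ramsey barrier. The known upper bounds come from random graphs. They are due to Linial and Rabinovich \cite{LR}, Krivelevich \cite{Kr}, Kostochka and Yancey \cite{KY} and Buci\'c and Sudakov \cite{BS}, and for large $k$ their exponents are all $(2+o(1))/k$.

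The same gap of a factor of two used to be present for off-diagonal Ramsey numbers, which are the case $r=2$. Brada\v{c} \cite{B} recently closed it by proving $f(n,k,2)=n^{1/(k-1)+o(1)}$. So the Erd\H{o}s--Szekeres bound has no polynomial improvement. Brada\v{c}, Janzer and Sarkar \cite{BJS} then showed that the old lower bound also has the asymptotically correct exponent in the closely related Erd\H{o}s--Rogers problem. One might now expect the exponent of $f(n,m,r)$ to be $(1+o(1))/k$ for all $r$. Our main result shows that this is false.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $k=\lceil m/(r-1)\rceil$ be sufficiently large and let $r>k^k$. Then $f(n,m,r)\ge n^{(1+c)/k}$ for all large $n$.
\end{thm}

The theorem places no condition on $m$ modulo $r-1$. In particular it covers the case $m=k(r-1)$, which was singled out in \cite{BS} as the more difficult one. It follows from a statement about the small subgraphs of Ramsey graphs. An $n$-vertex graph with independence number at most $n^{1/d}-1$ contains $K_{d+1}$, and by \cite{B} it need not contain $K_{d+2}$. We show that it nevertheless has a subgraph of bounded size which, in terms of independent sets, behaves like a substantially larger clique.

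\begin{thm}\label{thm:ratio}
There is an absolute constant $c_0>0$ with the following property. Let $d$ be a sufficiently large integer and let $n$ be large in terms of $d$. Then every $n$-vertex graph $G$ with $\alpha(G)\le n^{1/d}-1$ has a non-empty subgraph $H$ with
$$|H|\le d^d\qquad\text{and}\qquad \alpha(H)\le \frac{|H|}{(1+c_0)d}.$$
\end{thm}

For example, if $k$ is large and all subgraphs of a large graph $G$ on at most $k^k$ vertices are $k$-colourable, then $\alpha(G)\ge |G|^{(1+c)/k}$.

We turn to upper bounds. Brada\v{c}'s graphs have small cliques, but that alone does not give $\alpha_m(G)\ge r$ when $r\ge3$. We show that after a suitable random sparsification they beat random graphs by a constant factor in the exponent, for every $r$.

\begin{thm}\label{thm:upper}
For every $\eps>0$ there is $k_0$ such that if $r\ge 2$ and $k=\lceil m/(r-1)\rceil\ge k_0$, then $f(n,m,r)\le n^{(\sqrt2+1/2+\eps)/k}$ for all large $n$.
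\end{thm}

Since $\sqrt2+1/2<1.92$, for large $k$ and $r>k^k$ we obtain
$$n^{(1+c)/k}\le f(n,m,r)\le n^{1.92/k}.$$
So neither of the two classical bounds has even the correct leading constant in the exponent. We do not determine this constant, and the value of $c$ given by our proof is very small.

\medskip
\textbf{Organisation.} Section \ref{sec:lower} contains the proofs of Theorems \ref{thm:lower} and \ref{thm:ratio}. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}, which can be read independently. Section \ref{sec:conc} lists some open problems and summarises the known bounds.

\medskip
\textbf{Notation.} We write $|G|$, $e(G)$ and $\omega(G)$ for the number of vertices, the number of edges and the clique number of $G$. Entropy and mutual information are denoted by $\Ent$ and $\Inf$. We use their standard properties, such as the chain rule and the data processing inequality, without comment. Tuples of vertices are concatenated by juxtaposition. For a tuple $C=(v_1,\dots,v_s)$ we write $v_{<i}$ for its first $i-1$ entries, $C_{-i}$ for the tuple without $v_i$, and $C_F$ for the entries indexed by $F$.

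\section{Lower bounds past the Ramsey barrier}\label{sec:lower}

We first reduce Theorem \ref{thm:lower} to Theorem \ref{thm:ratio}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $d=\lceil (k+1)/(1+c_0)\rceil\le k$, and let $G$ be an $n$-vertex graph with $\alpha_m(G)\ge r$. Remove, one at a time, the vertex sets of subgraphs $H$ with $|H|\le k^k$ and $\alpha(H)\le |H|/(k+1)$. Suppose that we ever remove $m$ or more vertices. At the first such moment the removed vertices span a graph with independence number at most
$$\frac{m+k^k}{k+1}\le\frac{k(r-1)+(r-1)}{k+1}=r-1,$$
which contradicts $\alpha_m(G)\ge r$. So the process stops with at least $n-m$ vertices left. By Theorem \ref{thm:ratio} we have $\alpha(G)>(n-m)^{1/d}-1\ge n^{(1+c_0/2)/k}$.
\end{proof}

Let us describe the idea behind Theorem \ref{thm:ratio}. The graph $H$ will consist mostly of disjoint $d$-cliques, which we call tiles. Say informally that two cliques are in conflict if an independent set meeting both of them has to miss a tile. We look for cliques which are pairwise in conflict and have total size well above $d$.

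Split a $d$-clique into parts $U,A,B,C$, where $A,B,C$ have size $s$, a small constant fraction of $d$. Let $X$ be a replacement for $AC$ in this clique and let $Y$ be a replacement for $BC$. Then $U,X,Y$ have total size $d+s$, and $U$ is in conflict with both $X$ and $Y$. An independent set can meet $X$, $Y$ and our $d$-clique only by using a vertex of $C$. To close this loophole we cut $X$ and $Y$ into eight pieces each. We show that one piece of $X$ and one piece of $Y$ leave nearly every vertex of $C$ undetermined. This gives many possible cliques $C$ for the same two pieces, and we arrange that their vertices are covered by much larger cliques. An independent set can then meet only a few of them. Finally, all of this has to be repeated many times on almost disjoint vertex sets. For that purpose we make replacements along long random walks.

This use of three small parts is modelled on the graphs of Kochen and Specker \cite{KS}. Gluing conditionally independent copies is a standard tool for entropy inequalities \cite{ZY} and in work on Sidorenko's conjecture \cite{Sz}. The recursion in Section \ref{sec:array} starts from a tree of choices in the spirit of Zykov \cite{Z}.

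\subsection{Random cliques}

Fix absolute constants $\delta\ll\eta\ll\sigma\ll1$, each sufficiently small in terms of the later ones. Let $d$ be large in terms of these, and $n$ large in terms of $d$. In this section the constants implied by $O(\cdot)$ do not depend on $\sigma,\eta,\delta$ or $d$, and $o(1)$ refers to $n\to\infty$. Set
$$q=n^{1/d},\qquad w=\lfloor(1+\delta)d\rfloor,\qquad t=\lceil\sigma d\rceil,\qquad s=4t.$$
Let $G$ be an $n$-vertex graph with $\alpha(G)\le q-1$. We will have $c_0\le\delta$, so we may assume $\omega(G)\le w$, as otherwise we take $H=K_{w+1}$. The Erd\H{o}s--Szekeres bound gives
\begin{equation}\label{eq:ramsey}
\text{any set of at least $q^{j-1}$ vertices of $G$ contains a $j$-clique.}
\end{equation}
So an $a$-clique has at most $q^{w-a}$ common neighbours. Hence it can be extended to a clique by an ordered list of $b$ further vertices in at most $q^{\Sigma(a,b)}$ ways, where
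$$\Sigma(a,b)=\sum_{l=0}^{b-1}(w-a-l).$$

All entropies are taken to base $q$. Thus a random vertex has entropy at most $d$, and a variable with at most $2^d$ values has entropy at most $1$. We often use the following \emph{encoding bound}. Suppose that $E$ takes at most $2^d$ values and that, once $Z$ and $E$ are known, $R$ has at most $q^{g(E)}$ possible values. Then $\Ent(R\mid Z)\le 1+\E g(E)$.

A \emph{random clique} will always mean a uniformly random ordered $d$-clique of $G$. Its law is invariant under permuting the positions. A \emph{block} is the tuple formed by a fixed set of positions of a random clique. Our first lemma says that the upper bounds above are almost attained.

\begin{lem}\label{lem:entropy}
The graph $G$ has a $d$-clique, and a random clique $K=(u_1,\dots,u_d)$ satisfies the following.
\begin{enumerate}
\item[(a)] If $P,R$ are disjoint blocks of $K$ of sizes $a,b$, then $\Sigma(a,b)-2\delta d^2\le \Ent(R\mid P)\le\Sigma(a,b)$.
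\item[(b)] $\Ent(u_{d-s}\mid u_{<d-s})\ge w-d+s+1-3\sqrt\delta\, d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n_j$ be the number of $j$-cliques of $G$. By \cite[Lemma 2.2]{BS}, if $j\ge2$ and $n_{j-1}>0$, then $n_j/n_{j-1}\ge n/(j\alpha(G)^{j-1})-1$. For $j\le d$ this is at least $q^{d-j}$, so $\Ent(K)\ge\binom d2$. Put $e_j=w-j+1-\Ent(u_j\mid u_{<j})\ge0$. Then
$$\sum_{j=1}^d e_j\le wd-2\binom d2\le 2\delta d^2,$$
which gives (a). By symmetry $\Ent(u_j\mid u_{<j})$ is non-increasing in $j$, so $e_{j+l}\ge e_j-l$. If $e_{d-s}$ were larger than $x=3\sqrt\delta\, d\le s$, we would get $\sum_j e_j\ge x^2/2>2\delta d^2$. This proves (b).
\end{proof}

We need to measure how well some vertices can be guessed. For a random tuple $R$ of vertices and a random variable $Z$, let $\pi_D(R\mid Z)$ be the largest possible expected number of entries of $R$ in $\LL(Z)$. Here the maximum is over all functions $\LL$ which assign to each value of $Z$ a list of at most $q^D$ vertices. We write $\pi$ for $\pi_1$. Randomised lists are no better than deterministic ones, so
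\begin{equation}\label{eq:mono}
\pi_D(R\mid Z')\le\pi_D(R\mid Z)\quad\text{if $R$ and $Z'$ are conditionally independent given $Z$.}
\end{equation}
In particular, suppose that we sample $R$ given $Z$, independently of everything else. Then in expectation at most $\pi(R\mid Z)$ of its entries fall in a previously chosen set of at most $q$ vertices.

\begin{lem}\label{lem:guess}
Let $PR$ be a random clique with $|R|\ge t$, and let $Z$ be any random variable. Then
$$\pi(R\mid P,Z)\le \frac3t\left(\Inf(R;Z\mid P)+3\delta d^2\right).$$
\end{lem}

\begin{proof}
Let $b=|R|$, and let $x$ be the number of entries of $R$ in a list $\LL(P,Z)$ of size at most $q$. Encode $R$ by the positions of these entries, then their values, and then the other entries. This gives $\Ent(R\mid P,Z)\le 1+\E[x+\Sigma(d-b+x,b-x)]$. Moreover,
$$\Sigma(d-b,b)-\Sigma(d-b+x,b-x)\ge\sum_{l=0}^{x-1}(b-l)\ge \frac{x(b+1)}2.$$
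By Lemma \ref{lem:entropy}(a) we obtain $\Inf(R;Z\mid P)\ge (b-1)\E x/2-3\delta d^2$, and the lemma follows.
\end{proof}

\subsection{Legs and gadgets}

A \emph{completion} of a block $P$ is a block $P'$ such that $PP'$ is a random clique. It is \emph{fresh} if it is sampled given $P$, independently of everything generated so far. A \emph{leg} of length $\ell$ from $P_0$ is a sequence $P_0,P_1,\dots,P_\ell$ in which each block is a fresh completion of the previous one. This is a Markov chain, and its reversal has the law of a leg from $P_\ell$.

For a leg with $|P_0|=a$, let $\iota_a(\ell)=\Inf(P_0;P_\ell)$. This is a non-increasing function of $\ell$ with values in $[0,d^2]$. Let $\mathcal S=\{t,2s,d-2s,d-3s\}$. By the pigeonhole principle there is $j$ with $1\le j\le\lceil4/\eta\rceil$ such that $L=4\cdot8^j$ satisfies
\begin{equation}\label{eq:L}
\iota_a(L/4)-\iota_a(2L)\le\eta d^2\qquad\text{for all }a\in\mathcal S.
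\end{equation}
We fix this even number $L$. It is bounded in terms of $\eta$, so we may assume that $L\delta\le\eta$.

\begin{lem}\label{lem:leg}
Let $P_0,\dots,P_\ell$ be a leg with $\ell\in\{L,L+1\}$ and $|P_0|,|P_\ell|\in\mathcal S$.
\begin{enumerate}
\item[(a)] If $P_{-1}$ is a completion of $P_0$ which is conditionally independent of the leg given $P_0$, then $\Inf(P_0;P_\ell\mid P_{-1})\le\eta d^2$.
\item[(b)] $\sum_{i=1}^{\ell-1}\pi(P_i\mid P_0,P_\ell)=O(\eta d^2/t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=|P_\ell|$. By the Markov property and reversibility, for $0\le i<\ell$ we have
$$\Inf(P_i;P_\ell\mid P_{i-1})=\Inf(P_i;P_\ell)-\Inf(P_{i-1};P_\ell)=\iota_a(\ell-i)-\iota_a(\ell-i+1).$$
The case $i=0$ together with \eqref{eq:L} gives (a). The sum of these terms over $1\le i\le\ell/2$ telescopes, and is at most $\eta d^2$. By \eqref{eq:mono} we have $\pi(P_i\mid P_0,P_\ell)\le\pi(P_i\mid P_{i-1},P_\ell)$. So by Lemma \ref{lem:guess} the terms with $i\le\ell/2$ contribute $O((\eta+L\delta)d^2/t)$ to the sum in (b). The remaining terms are handled by reversing the leg.
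\end{proof}

We now define a random configuration, the \emph{model}. All its legs are generated with fresh randomness.
\begin{itemize}
\item Take a random clique $K=UABC$ with $|A|=|B|=|C|=s$ and $|U|=d-3s$.
\item Take legs of length $L+1$ from $UB$ and from $UA$. These are the \emph{inner legs}. They end in blocks $X$ and $Y$ respectively, of size $2s$. Split these as $X=Z_1\cdots Z_8$ and $Y=Z_9\cdots Z_{16}$, into blocks of size $t$.
\item Take a leg of length $L$ from each $Z_a$, ending in $T_a$, and one from $U$, ending in $W$. These are the \emph{outer legs}. Note that $|T_a|=t$ and $|W|=d-3s$.
\end{itemize}
The \emph{terminals} are $T_1,\dots,T_{16}$, $W$ and $C$. The \emph{internal} blocks are $U,A,B,Z_1,\dots,Z_{16}$ and all blocks strictly between the two ends of a leg. The next lemma says that the terminals pin down very few vertices in the rest of the model.

\begin{lem}\label{lem:internal}
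Let $\mathbf T$ be the tuple of all terminals, and let $\mathbf R$ be the tuple of all entries of internal blocks. Then $\pi(\mathbf R\mid\mathbf T)\le\sigma^4d$. Moreover, the expected number of entries of $\mathbf R$ which repeat an earlier entry of $\mathbf R$ is at most $\sigma^4d$.
\end{lem}

\begin{proof}
It suffices to bound $\pi(R\mid\mathbf T)$ for each internal block $R$ and to sum. Given the two ends of a leg, its interior is independent of $\mathbf T$. So by \eqref{eq:mono} and Lemma \ref{lem:leg}(b), the interiors of the $19$ legs contribute $O(\eta d^2/t)$.

Next let $R=Z_a$, and let $K'$ be the random clique formed by the last two blocks of its inner leg. Given $K'\setminus Z_a$ and $T_a$, the block $Z_a$ is independent of $\mathbf T$. Lemma \ref{lem:leg}(a) gives $\Inf(Z_a;T_a\mid K'\setminus Z_a)\le\eta d^2$. Hence $\pi(Z_a\mid\mathbf T)=O(\eta d^2/t)$ by Lemma \ref{lem:guess}.

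Finally let $R\in\{U,A,B\}$. Given $K\setminus R$, $X$, $Y$ and $W$, the block $R$ is independent of $\mathbf T$. Since $X,Y,W$ are conditionally independent given $K$, we have
$$\Inf(R;X,Y,W\mid K\setminus R)\le\sum_{E\in\{X,Y,W\}}\Inf(R;E\mid K\setminus R).$$
Each $E$ is the end of a leg from a block $P$ of $K$ which is either disjoint from $R$ or contains $R$. In the first case the corresponding term is zero. In the second it equals
$$\Ent(E\mid K\setminus R)-\Ent(E\mid K)\le\Ent(E\mid K\setminus P)-\Ent(E\mid K)=\Inf(P;E\mid K\setminus P)\le\eta d^2.$$
So Lemma \ref{lem:guess} again gives $\pi(R\mid\mathbf T)=O(\eta d^2/t)$. Altogether $\pi(\mathbf R\mid\mathbf T)=O(\eta d/\sigma)\le\sigma^4d$.

For the last assertion, note that the model is obtained from $K$ by adding $O(L)$ fresh completions. By Lemma \ref{lem:guess} with trivial $Z$, each of them repeats at most $9\delta d^2/t$ earlier vertices in expectation.
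\end{proof}

We single out certain $d$-cliques of the model, called \emph{tiles}. The tiles of an outer leg are $P_0P_1,P_2P_3,\dots,P_{L-2}P_{L-1}$. The tiles of an inner leg are $P_1P_2,P_3P_4,\dots,P_{L-1}P_L$. The clique $K$ is also a tile.

An independent set $J$ never meets two consecutive blocks of a leg. Suppose that $J$ meets the last block of a leg and all tiles of that leg. Going backwards along the leg, we see that $J$ meets the first block if the leg is outer, and misses the first block if the leg is inner.

A \emph{gadget} is a collection of tiles together with two terminals, called its \emph{hubs}. There are three types.
\begin{enumerate}
\item For $a<b\le8$ or $8<a<b$, take the tiles of the outer legs from $Z_a$ and $Z_b$. The hubs are $T_a$ and $T_b$.
\item For any $a$, take the tiles of the outer legs from $Z_a$ and $U$, and of the inner leg leading to $Z_a$. The hubs are $T_a$ and $W$.
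\item For $a\le8<b$, take $K$, the tiles of both inner legs, and the tiles of the outer legs from $Z_a$ and $Z_b$. The hubs are $T_a$ and $T_b$. We call $C$ the \emph{row} of this gadget.
\end{enumerate}
Each gadget has at most $2L+1$ tiles.

\begin{lem}\label{lem:logic}
If an independent set $J$ meets both hubs and all tiles of a gadget, then the gadget has type $3$ and $J$ meets its row.
\end{lem}

\begin{proof}
In type 1 the set $J$ would meet two disjoint parts $Z_a,Z_b$ of one clique, which is impossible. In type 2 it would meet $U$, but it would also meet $Z_a$ and hence miss $UB$ or $UA$. In type 3 it misses both $UB$ and $UA$ and it meets $K$, so it meets $C$.
\end{proof}

\subsection{Covering rows by large cliques}\label{sec:array}

In this subsection we fix $a\le8<b$ and write $C=(v_1,\dots,v_s)$ and $Z=(Z_a,Z_b)$. The inner legs depend on $K$ only through $UB$ and $UA$, so the entries of $C$ are exchangeable given $Z$. We first show that one piece alone is of little help in guessing an entry of $C$.

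\begin{lem}\label{lem:one}
For each $i\in[s]$ we have $\pi_{2d/3}(v_i\mid C_{-i},Z_a)\le\sigma$. The same holds with $Z_b$ in place of $Z_a$.
\end{lem}

\begin{proof}
By symmetry it is enough to consider $Z_a$. Let $\LL=\LL(C_{-i},Z_a)$ be a list of at most $q^{2d/3}$ vertices. Put $P=UB$ and $z=\lfloor0.9s\rfloor$. Let $\LL'$ be the set of common neighbours of the clique $Q=PC_{-i}$ which lie in $\LL$. Let $\mathcal E$ be the event that $\LL'$ contains a $z$-clique.

If $\mathcal E$ holds, then given $C_{-i}$ we can encode $P$ as follows. We specify $Z_a$, which determines $\LL$, then a $z$-clique of $\LL'$ as a subset of $\LL$, and then $P$ as an extension of a clique of size $s-1+z$. The logarithm to base $q$ of the number of possibilities is at most
$$td+\frac{2dz}3+\Sigma(s-1+z,d-2s)=\Sigma(s-1,d-2s)+\frac{sd}4-z\left(\frac d3-2s\right)\le\Sigma(s-1,d-2s)-\frac{sd}{25}.$$
If $\mathcal E$ fails, we use the bound $\Sigma(s-1,d-2s)$. Comparing the resulting estimate for $\Ent(P\mid C_{-i})$ with Lemma \ref{lem:entropy}(a) gives $\P(\mathcal E)\cdot sd/25\le 1+2\delta d^2$. So $\P(\mathcal E)\le\sigma/2$.

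Let $\mathcal E'$ be the event that $\mathcal E$ fails and $v_i\in\LL$. In this case $v_i\in\LL'$, and $|\LL'|\le q^z$ by \eqref{eq:ramsey}. In any case $v_i$ is one of at most $q^{w-d+s+1}$ common neighbours of $Q$. Since $Z_a$ and $v_i$ are conditionally independent given $Q$, the encoding bound yields
$$\Ent(v_i\mid Q)=\Ent(v_i\mid Q,Z_a)\le 1+(w-d+s+1)-\P(\mathcal E')\cdot s/10.$$
By Lemma \ref{lem:entropy}(b) we get $\P(\mathcal E')\le10(1+3\sqrt\delta\,d)/s\le\sigma/2$. Hence $\P(v_i\in\LL)\le\sigma$.
\end{proof}

Next we combine the two pieces. This is possible because, thanks to the length of the inner legs, they are almost independent given $C$. Set $s'=\lfloor(1-\sqrt\sigma)s\rfloor$.

\begin{lem}\label{lem:two}
We have $\pi_{d/6}(v_{s'}\mid v_{<s'},Z)=O(\sqrt\sigma)$.
\end{lem}

\begin{proof}
By the chain rule,
$$\Inf(X;Y\mid C)\le\Inf(X,A;Y,B\mid C)=\Inf(A;B\mid C)+\Inf(X;B\mid AC)+\Inf(X,A;Y\mid BC).$$
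The first term is at most $\Sigma(s,s)-\Sigma(2s,s)+2\delta d^2=s^2+2\delta d^2$, by Lemma \ref{lem:entropy}(a). The second is at most $\Inf(X;UB\mid AC)\le\eta d^2$, by Lemma \ref{lem:leg}(a). Since $X$ and $Y$ are conditionally independent given $K$, the third is at most $\Inf(X,UA;Y\mid BC)=\Inf(UA;Y\mid BC)\le\eta d^2$. Therefore
\begin{equation}\label{eq:indep}
\Inf(Z_a;Z_b\mid C)\le 2s^2-1.
\end{equation}

Let $\beta_j=\pi_{d/6}(v_j\mid v_{<j},Z)$, and choose lists $\LL_j$ attaining these values. Let
$$F=\{j\in[s]:v_j\in\LL_j(v_{<j},Z)\},\qquad V=(F,C_{[s]\setminus F}),$$
so that $\E|F|=\sum_j\beta_j$. Given $V$ and $Z$, we can recover the entries of $C_F$ in increasing order of position, with at most $q^{d/6}$ options for each. Thus
\begin{equation}\label{eq:small}
\Ent(C_F\mid V,Z)\le\frac d6\,\E|F|.
\end{equation}

Let $\phi_i$ be the conditional probability of the observed value of $v_i$ given $(F,C_{-i},Z_a)$. We apply the chain rule separately for each value of $F$, and use that conditioning does not increase entropy. This gives
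$$\Ent(C_F\mid V,Z_a)\ge\sum_{i=1}^s\E\big[\mathbf 1_{i\in F}\log_q(1/\phi_i)\big].$$
Given $(C_{-i},Z_a)$, at most $2^sq^{2d/3-1}\le q^{2d/3}$ vertices have conditional probability at least $q^{1-2d/3}$ for some value of $F$. So Lemma \ref{lem:one} implies $\P(\phi_i\ge q^{1-2d/3})\le\sigma$, and hence
\begin{equation}\label{eq:large}
\Ent(C_F\mid V,Z_a)\ge(2d/3-1)(\E|F|-\sigma s).
\end{equation}
The same bound holds for $Z_b$.

The pair $(C_F,V)$ carries the same information as $(C,F)$. So the chain rule gives $\Inf(C_F;Z_b\mid V,Z_a)\le\Inf(C_F;Z_b\mid V)+\Inf(Z_a;Z_b\mid C,F)$. The last term is at most $2s^2$, by \eqref{eq:indep} and $\Ent(F)\le1$. In terms of entropies this says
$$\Ent(C_F\mid V,Z)\ge\Ent(C_F\mid V,Z_a)+\Ent(C_F\mid V,Z_b)-\Ent(C_F\mid V)-2s^2.$$
Substituting \eqref{eq:small}, \eqref{eq:large} and $\Ent(C_F\mid V)\le d\,\E|F|$, we obtain $(d/6-2)\E|F|\le\frac43\sigma sd+2s^2$. So $\sum_j\beta_j=O(\sigma s)$. By exchangeability and \eqref{eq:mono} the sequence $\beta_j$ is non-decreasing. As $s-s'\ge\sqrt\sigma s$, it follows that $\beta_{s'}=O(\sqrt\sigma)$.
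\end{proof}

We can now build many almost disjoint rows and cover them by large cliques. Set
$$p=1024s,\qquad N=p^{s'}.$$

\begin{lem}\label{lem:array}
Given $Z$, one can generate $N$ rows, each having the law of $C$ given $Z$, and partition the first $s'$ entries of all the rows into $Ns'/p$ \emph{columns} of size $p$, so that the following holds. Call an entry \emph{covered} if it belongs to a column which forms a $p$-clique. Let $\mathcal B$ be any set of at most $q/2$ vertices chosen before the rows. Then the expected number of entries which are not covered, lie in $\mathcal B$, or repeat an earlier entry is $O(\sqrt\sigma\,sN)$.
\end{lem}

\begin{proof}
Let $\beta=O(\sqrt\sigma)$ be the quantity in Lemma \ref{lem:two}. For $0\le i\le s'$ put $S_i=(Z,v_{i+1},\dots,v_{s'})$. Call a vertex \emph{heavy} for a distribution if its probability exceeds $q^{-d/6}$. There are at most $q^{d/6}$ heavy vertices. So by exchangeability, for $1\le i\le s'$, the vertex $v_i$ is heavy for its law given $(S_i,v_{<i})$ with probability at most $\beta$. The same is true for its law given $S_i$.

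We first explain how to make one column. Given $S_i$, let $\nu$ be the conditional law of $v_i$, and take $M=p\lceil q^p\rceil$ independent samples from $\nu$. The samples which are not heavy are distinct with probability at least $1-M^2q^{-d/6}=1-o(1)$. If they are distinct, then by \eqref{eq:ramsey} we can greedily group all but at most $q^{p-1}$ of them into $p$-cliques. Group all remaining samples into $p$-tuples arbitrarily. Let $\mathbf y=(y_1,\dots,y_p)$ be a uniformly random group, in a uniformly random order.

Given $S_i$, each $y_j$ has law $\nu$. A union bound over the choices of $p$ indices shows that the law of $\mathbf y$ is pointwise at most $M^p\nu^{\otimes p}$. Averaged over $S_i$, the probability that $\mathbf y$ is not a $p$-clique is at most $\beta+o(1)$.

Now, independently for each $j$, sample $\rho_j$ from the law of $v_{<i}$ given $S_i$ and $v_i=y_j$. Write $\boldsymbol\rho=(\rho_1,\dots,\rho_p)$.

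\begin{claim}
$\pi(\mathbf y\mid S_i,\boldsymbol\rho)=O(\sqrt\sigma\,p)$.
\end{claim}

To see this, fix a list $\LL(S_i,\boldsymbol\rho)$ of at most $q$ vertices. In expectation, at most $\beta p$ of the $y_j$ are heavy for the law of $v_i$ given $S_i$ and $v_{<i}=\rho_j$. Call $j$ \emph{bad} if $y_j$ is not heavy for this law but lies in $\LL$. Suppose for a moment that the pairs $(y_j,\rho_j)$ were independent given $S_i$. Then given $(S_i,\boldsymbol\rho)$, the indices would be bad independently, each with probability at most $q^{1-d/6}\le q^{-d/7}$. The true law is at most $M^p$ times this product law. So the probability of having at least $x=\lceil14p^2/d\rceil$ bad indices is at most $2^pM^pq^{-xd/7}=o(1)$. Since $x=O(\sigma p)$, the claim follows.

For each $i$ and each possible value of $S_i$, we recursively define an \emph{$i$-array}. This is a random sequence of $p^i$ tuples, each having the law of $(v_1,\dots,v_i)$ given $S_i$. A $0$-array consists of the empty tuple. For $i\ge1$, draw $\mathbf y$ as above. Then, independently for each $j\in[p]$, draw an $(i-1)$-array for the value of $S_{i-1}$ formed by $S_i$ and $v_i=y_j$.

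For $h\in[p^{i-1}]$, let $\boldsymbol\rho^h$ consist of the $h$-th tuples of these $p$ arrays. These tuples are independent given $(S_i,\mathbf y)$, so $(\mathbf y,\boldsymbol\rho^h)$ has the same law as $(\mathbf y,\boldsymbol\rho)$ in the claim. Sample $\mathbf y^h$ from the law of $\mathbf y$ given $(S_i,\boldsymbol\rho^h)$, independently of everything else. Append $y^h_j$ to $\rho^h_j$ for each $j$, and declare $\mathbf y^h$ to be a column. The original tuple $\mathbf y$ is discarded. As $(\mathbf y^h,\boldsymbol\rho^h)$ has the same law as $(\mathbf y,\boldsymbol\rho^h)$, each of the $p^i$ extended tuples has the required law.

Take an $s'$-array for $S_{s'}=Z$, and complete each of its tuples to a row by sampling the last $s-s'$ entries from their conditional law. These last entries number $O(\sqrt\sigma\,sN)$. In each recursive call, the variable $S_i$ has the same law as in the model. So each column fails to be a $p$-clique with probability at most $\beta+o(1)$. By the claim and \eqref{eq:mono}, in expectation $O(\sqrt\sigma\,p)$ of its entries lie in $\mathcal B$ or in an earlier column. Summing over the columns completes the proof.
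\end{proof}

\subsection{Assembling the subgraph}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Put $N'=9N/8$, $\xi=\sigma/32$ and $\Delta=\lceil6/\xi^2\rceil$. Fix a bipartite graph $\Lambda$ with sides $[N]$ and $[N']$ and at most $\Delta N$ edges, in which any two sets of size at least $\xi N$ on opposite sides are joined by an edge. Choosing $\Delta N$ independent random edges works, as the probability of failure is at most $2^{3N}(1-\xi^2/2)^{\Delta N}<1$.

Sample the model once, and keep only its blocks $U,Z_1,\dots,Z_{16}$. These are used as starting points and are not placed in $H$. We then generate the following objects, in this order.

\emph{Hubs.} For $i\in[N]$ and $a\in[16]$, let $T_a^i$ be the last block of a fresh leg of length $L$ from $Z_a$. For $j\in[N']$, let $W^j$ be the last block of a fresh leg of length $L$ from $U$.

\emph{Rows.} For each of the $64$ pairs $a\le8<b$, generate rows $C_{ab}^1,\dots,C_{ab}^N$ from $(Z_a,Z_b)$ by Lemma \ref{lem:array}, with fresh randomness.

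\emph{Gadgets.} For each $i\in[N]$ and $a<b$, add a gadget with hubs $T_a^i$ and $T_b^i$. If $a\le8<b$, it has type 3 and its row is $C^i_{ab}$. Otherwise it has type 1. For each edge $ij$ of $\Lambda$ and each $a\in[16]$, add a gadget of type 2 with hubs $T^i_a$ and $W^j$. In every case the prescribed terminals have the same joint law as in the model. For type 3 this holds because $C,T_a,T_b$ are conditionally independent given $(Z_a,Z_b)$. We sample the rest of the gadget from its conditional law given these terminals, independently of everything else.

Let $H$ be the subgraph of $G$ induced by the vertices of all hubs and tiles, after deleting every vertex which occurs as an uncovered entry of a row. Let $\tau=O(\Delta LN)$ be the total number of tiles. Counting with repetitions, the hubs and tiles have
$$\tau d+16tN+(d-3s)N'=(\tau+N')d+\tfrac58sN$$
entries. Since $N\le d^s$ and $s\le d/2$, this number is at most $d^d\le q/2$.

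We now bound the expected loss caused by repetitions and deletions. Each hub is a fresh completion, so by Lemma \ref{lem:guess} it repeats at most $9\delta d^2/t\le\sigma^4d$ earlier vertices. The rows account for a loss of $O(\sqrt\sigma\,sN)$, by Lemma \ref{lem:array}. By Lemma \ref{lem:internal} and \eqref{eq:mono}, the internal blocks of each of the $O(N/\sigma^2)$ gadgets account for at most $2\sigma^4d$. The total is $O(\sqrt\sigma\,sN)\le sN/4$. So we may fix an outcome with
\begin{equation}\label{eq:size}
|H|\ge(\tau+N')d+\tfrac38sN.
\end{equation}

Let $J$ be an independent set in $H$. Hubs and tiles are cliques, so $|J|$ is at most the number of hubs and tiles which $J$ meets. Call a gadget \emph{broken} if $J$ misses one of its tiles. Choose one hub from each broken gadget, and let $\mathcal J$ be the set of hubs which meet $J$ and were not chosen. Then $|J|\le\tau+|\mathcal J|$.

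A gadget with both hubs in $\mathcal J$ is not broken. By Lemma \ref{lem:logic} it has type 3 and $J$ meets its row, necessarily in a covered entry. A column which is a $p$-clique has at most one entry in $J$. So there are at most $64Ns'/p\le N/16$ such gadgets.

Let $x_i$ be the number of the hubs $T_1^i,\dots,T_{16}^i$ which lie in $\mathcal J$, and call $i$ \emph{active} if $x_i>0$. Any two of these hubs share a gadget, and $x_i\le1+\binom{x_i}2$. Hence $\sum_ix_i\le N+N/16$. No gadget of type 2 has both hubs in $\mathcal J$. So $\Lambda$ has no edge between an active $i$ and an index $j$ with $W^j\in\mathcal J$, and there are two cases.
\begin{itemize}
\item Fewer than $\xi N$ indices are active. Then $|\mathcal J|\le N'+16\xi N$.
\item Fewer than $\xi N$ of the hubs $W^j$ lie in $\mathcal J$. Then $|\mathcal J|\le17N/16+\xi N\le N'$.
\end{itemize}
Thus $\alpha(H)\le\alpha^*:=\tau+N'+16\xi N$. Since $16\xi d\le s/8$, the bound \eqref{eq:size} gives $|H|\ge\alpha^*d+sN/4$. As $\alpha^*=O(\Delta LN)$, we conclude that
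$$\frac{|H|}{\alpha(H)}\ge d+\frac{sN}{4\alpha^*}\ge d\left(1+\Omega\Big(\frac{\sigma}{\Delta L}\Big)\right).$$
Both $\Delta$ and $L$ are bounded by absolute constants, so the proof is complete.
\end{proof}

\section{Upper bounds past random graphs}\label{sec:upper}

In this section we prove Theorem \ref{thm:upper}. The graph is the first of the two constructions of Brada\v{c} \cite{B}, with some of its edges deleted at random. The new point is the control of its $m$-vertex subgraphs. The algebraic structure bounds their clique number, and this forces any subgraph with small independence number to have many edges. Such a subgraph is then unlikely to survive the deletion.

The first lemma supplies the edges. Its version with maximum degree is due to Fajtlowicz \cite{F}. The version with average degree was proposed by Bertram and Hor\'ak \cite{BH}, and we understand that it was recently proved by Abiad, Kumar and Pragada by a Motzkin--Straus type argument. We claim no credit for it, and include a short proof for completeness.

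\begin{lem}\label{lem:edges}
A graph $H$ with average degree $\bar d$ and clique number $\omega$ has $\alpha(H)\ge2|H|/(\bar d+\omega+1)$.
\end{lem}

\begin{proof}
Let $\lambda$ be the minimum of $(\omega+1)\sum_vx_v^2+2\sum_{uv\in E(H)}x_ux_v$ over probability vectors $x$. The uniform vector shows that $\lambda\le(\bar d+\omega+1)/|H|$. Fix a minimiser $x$ and restrict $H$ to its support. Every vertex $v$ now satisfies $(\omega+1)x_v+\sum_{u\sim v}x_u=\lambda$.

Among the largest independent sets, choose $J$ with maximum weight $x(J)$. Every vertex outside $J$ has a neighbour in $J$. For $v\in J$, the vertices whose only neighbour in $J$ is $v$ form a clique together with $v$, and each has weight at most $x_v$. So the vertices with exactly one neighbour in $J$ have total weight at most $(\omega-1)x(J)$. Summing over $v\in J$ gives
$$|J|\lambda\ge(\omega+1)x(J)+2(1-x(J))-(\omega-1)x(J)=2.\qedhere$$
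\end{proof}

The second lemma counts all the ways in which a graph can be represented by orthogonal vectors, including the degenerate ones. From now on $q$ is a large prime, and implied constants may depend on $m$ and $D$.

\begin{lem}\label{lem:rep}
Let $H$ be a graph on $[m]$. The number of sequences $a_1,b_1,\dots,a_m,b_m\in\mathbb F_q^D$ such that $\langle a_u,b_v\rangle=0$ for every edge $uv$ with $u<v$ is $O\big(q^{Dm+\binom{D+1}2\alpha(H)}\big)$.
\end{lem}

\begin{proof}
For $u\le v$, let $A_v(u)$ be the span of the vectors $a_x$ with $x<u$ and $x\sim v$. There are $O(1)$ choices for the dimensions of all these spaces and for the truth values of all the statements $a_u\in A_v(u)$. Fix one such choice. Let $\beta_v=\dim A_v(v)$. Let $\tau_u$ be the least value of $\dim A_v(u)$ over neighbours $v>u$ of $u$ with $a_u\in A_v(u)$, and let $\tau_u=D$ if there is no such neighbour.

Choosing the $a_u$ in order, we have at most $q^{\tau_u}$ options for $a_u$. After that we have $q^{D-\beta_v}$ options for $b_v$. So the number of sequences is at most $q^{Dm+\sum_u(\tau_u-\beta_u)}$.

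For $\theta\in[D]$, let $V_\theta=\{u:\beta_u<\theta\le\tau_u\}$. If $u<v$ are adjacent vertices of $V_\theta$, then $\dim A_v(u)\le\beta_v<\tau_u$, so $a_u\notin A_v(u)$. Hence each $v\in V_\theta$ has at most $\beta_v\le\theta-1$ earlier neighbours in $V_\theta$. It follows that $H[V_\theta]$ is $\theta$-colourable, and so $|V_\theta|\le\theta\alpha(H)$. Finally, $\sum_u(\tau_u-\beta_u)\le\sum_\theta|V_\theta|\le\binom{D+1}2\alpha(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\kappa=m/(r-1)\in(k-1,k]$, and put
$$D=\left\lceil\frac{2k}{1+\sqrt2}\right\rceil,\qquad\gamma=\frac{D(D+1)}{\kappa(2\kappa-D-1)}.$$
Choose a prime $q$ with $n\le q^{D-3}=O(n)$. Independently for each $i\in[n]$, choose $(a_i,b_i)$ uniformly among the pairs of vectors in $\mathbb F_q^D$ with $\langle a_i,b_i\rangle\ne0$. There are at least $q^{2D}/2$ such pairs. Define $G$ on $[n]$ by joining each pair $i<j$ with $\langle a_i,b_j\rangle=0$ independently with probability $q^{-\gamma}$. On a clique, the matrix $(\langle a_i,b_j\rangle)$ is triangular with non-zero diagonal. Hence $\omega(G)\le D$.

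Suppose that $m$ vertices of $G$ induce a graph $H$ with $\alpha(H)\le r-1$. Lemma \ref{lem:edges} gives $e(H)\ge m(2\kappa-D-1)/2$, that is, $\gamma e(H)\ge\binom{D+1}2(r-1)$. By Lemma \ref{lem:rep}, the probability that $m$ given vertices span a given ordered graph $H$ of this kind is
$$O\Big(q^{-2Dm}\cdot q^{Dm+\binom{D+1}2(r-1)}\cdot q^{-\gamma e(H)}\Big)=O(q^{-Dm}).$$
A union bound shows that $\alpha_m(G)\ge r$ with probability $1-o(1)$.

We bound $\alpha(G)$ by adapting the container argument of \cite{B}, which goes back to Alon and R\"odl \cite{AR}. Put
$$R=\lceil Dq^\gamma\ln q\rceil,\qquad M_0=4qR\lceil D\log_2q+1\rceil,\qquad M=2DM_0.$$
Fix $M$ vertices and expose them in increasing order, each together with its edges to the earlier ones. Just before exposing $j$, let $\mathcal B$ be the set of non-zero vectors orthogonal to fewer than $R$ of the exposed vectors $a_i$, counted with multiplicity. Let $\mathcal A$ be the set of vectors orthogonal to fewer than $|\mathcal B|/(2q)$ members of $\mathcal B$.

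The number of members of $\mathcal B$ orthogonal to a uniformly random vector has mean $|\mathcal B|/q$. Its variance is at most $|\mathcal B|$, as non-proportional members give independent events. So Chebyshev's inequality gives $|\mathcal A||\mathcal B|\le4q^{D+2}$.

Call $j$ \emph{useful} if $\mathcal B\neq\emptyset$ and $a_j\notin\mathcal A$. The set $\mathcal B$ only shrinks. While $x/2<|\mathcal B|\le x$, each useful $a_j$ is orthogonal to at least $x/(4q)$ members of $\mathcal B$, and a vector leaves $\mathcal B$ once this has happened to it $R$ times. So there are at most $4qR$ useful vertices in this period, and at most $M_0$ in total.

If $b_j\notin\mathcal B$, then $j$ has no earlier neighbour with probability at most $(1-q^{-\gamma})^R\le q^{-D}$. If $b_j\in\mathcal B$ and $j$ is not useful, then $(a_j,b_j)\in\mathcal A\times\mathcal B$. So, given the past, the probability that $j$ is not useful and has no earlier neighbour is at most $9q^{2-D}$. Summing over the possible sets of useful vertices, the expected number of independent sets of size $M$ is at most
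$$n^M\,2^M(9q^{2-D})^{M-M_0}\le18^Mq^{-M+DM_0}=(18/\sqrt q)^M=o(1).$$

Hence some outcome has $\alpha_m(G)\ge r$ and $\alpha(G)<M=n^{(1+\gamma)/(D-3)+o(1)}$. As $k\to\infty$ we have $\gamma\to2-\sqrt2$, uniformly in $r$. So $k(1+\gamma)/(D-3)\to(3-\sqrt2)(1+\sqrt2)/2=\sqrt2+1/2$, as required.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

We have shown that, for $r$ large compared to $k$, the leading constant in the exponent of $f(n,m,r)$ lies strictly between the values given by Ramsey's theorem and by random graphs. We see no reason for either of our constants to be sharp.

\begin{qn}
What is the best constant $c$ in Theorem \ref{thm:lower}, if $r$ may be arbitrarily large in terms of $k$?
\end{qn}

The condition $r>k^k$ has a single source, namely the number $N=p^{s'}$ of rows in Lemma \ref{lem:array}. Each gadget has only $O(d)$ vertices. A smaller array with the same properties would immediately widen the range of Theorem \ref{thm:lower}. At present our lower bound says nothing when $r$ is fixed, and in particular nothing about the cases $(m,r)=(7,3)$ and $(8,3)$ raised in \cite{BS}.

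\begin{qn}
Are there a fixed $r$ and a constant $c>0$ such that $f(n,k(r-1),r)\ge n^{(1+c)/k}$ for all large $k$ and $n$? Can one take $r=3$?
\end{qn}

The table below collects the bounds on $f(n,m,r)$ for large $k=\lceil m/(r-1)\rceil$. The first column is from \cite{ES,B}. The lower bound in the second is from \cite{LR,AS}, and by \cite{BS} its exponent improves to $1/(k-3/2)$ when $m\le(k-\frac12)(r-1)$. The other three entries are proved in this paper.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
 & $r=2$ & $3\le r\le k^k$ & $r>k^k$\\ \hline
$f(n,m,r)\ge$ & $\Omega(n^{1/(k-1)})$ & $\Omega(n^{1/(k-1)})$ & $n^{(1+c)/k}$\\ \hline
$f(n,m,r)\le$ & $n^{1/(k-1)+o(1)}$ & $n^{1.92/k}$ & $n^{1.92/k}$
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\small

\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

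\bibitem{AS} N. Alon and B. Sudakov, On graphs with subgraphs having large independence numbers, \emph{J. Graph Theory} 56 (2007), 149--157.

\bibitem{BH} E. Bertram and P. Hor\'ak, Lower bounds on the independence number, \emph{Geombinatorics} 5 (1996), 93--98.

\bibitem{B} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{BJS} D. Brada\v{c}, O. Janzer and R. Sarkar, On the asymptotics of the Erd\H{o}s--Rogers function, arXiv:2609.37987.

\bibitem{BS} M. Buci\'c and B. Sudakov, Large independent sets from local considerations, \emph{Combinatorica} 43 (2023); arXiv:2007.03667.

\bibitem{E} P. Erd\H{o}s, Problems and results in combinatorial analysis and combinatorial number theory, in \emph{Graph Theory, Combinatorics and Applications}, Vol.~1, Wiley, 1991, 397--406.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

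\bibitem{F} S. Fajtlowicz, Independence, clique size and maximum degree, \emph{Combinatorica} 4 (1984), 35--38.

\bibitem{KS} S. Kochen and E. P. Specker, The problem of hidden variables in quantum mechanics, \emph{J. Math. Mech.} 17 (1967), 59--87.

\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, \emph{J. Combin. Theory Ser. B} 109 (2014), 73--101.

\bibitem{Kr} M. Krivelevich, On the minimal number of edges in color-critical graphs, \emph{Combinatorica} 17 (1997), 401--426.

\bibitem{LR} N. Linial and Y. Rabinovich, Local and global clique numbers, \emph{J. Combin. Theory Ser. B} 61 (1994), 5--15.

\bibitem{Sz} B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.

\bibitem{ZY} Z. Zhang and R. W. Yeung, On characterization of entropy function via information inequalities, \emph{IEEE Trans. Inform. Theory} 44 (1998), 1440--1452.

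\bibitem{Z} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.

\end{thebibliography}

\end{document}
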